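\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}

\newcommand{\classNP}{{\sf NP}}
\newcommand{\classP}{{\sf P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{The Complexity of Coalitional Stability in Contribution Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a network contribution game, agents divide budgets of effort among their relationships, and each relationship pays both partners a reward that depends on their efforts. We study these games with \emph{arbitrary} nondecreasing rewards and deviations by \emph{arbitrary} coalitions. There is always a state in which no coalition can more than double the utility of all its members. We determine how close an efficient algorithm can come to this guarantee. If the network has maximum degree $\Delta$ and the maximum rewards of the edges are polynomially related, then the best factor achievable in polynomial time is
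\[
\Theta\Big(\sqrt{\log\Delta/\log\log\Delta}\Big),
\]
unless $\classP=\classNP$. This is one end of a tight trade-off between stability against pairs and stability against all coalitions. At the other end, we compute a state that has a constant fraction of the optimal welfare and is stable against pairs up to a constant factor. For rewards of any magnitude, we show how to reach a polylogarithmic factor from every state by polynomially many improving deviations. Finally, if projects can have three participants, then even a factor polynomial in $\Delta$ is \classNP-hard to achieve.
\end{abstract}

\section{Introduction}

Some collaborations pay off only when the partners give them their full attention. Others yield most of their value after a small investment. An agent with limited time usually faces both kinds, and her best choice depends on the choices of her partners. Anshelevich and Hoefer~\cite{AH} introduced \emph{network contribution games} to study such decisions when agents can coordinate. They asked whether stable states exist, whether they can be computed or reached quickly, and how efficient they are. They answered these questions for several classes of convex and of concave rewards.

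For general rewards they showed that exact equilibria may fail to exist, and that deciding existence is \classNP-hard. They also showed that a social optimum is stable up to a factor of 2. This suggests approximate stability as the right notion for the full model. It does not give an algorithm, because computing a social optimum includes the knapsack problem. To our knowledge, no polynomial-time algorithm was known to achieve even a polylogarithmic factor against all coalitions.

In this paper we determine the best such factor up to a constant, for games whose maximum edge rewards are polynomially related. The factor is unbounded, although the optimal welfare can be approximated within a constant. Thus stability is harder to approximate than welfare. On the other hand, the factor grows very slowly, and achieving it requires only that the rewards are monotone.

\subsection{Network Contribution Games}

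A game is given by a simple graph $G=(V,E)$ with $n$ players, $m$ edges and maximum degree at most $\Delta$, where $\Delta\ge2$. Player $v$ has a budget $B_v$ and chooses efforts $s_v(e)\ge0$ for her incident edges, with sum at most $B_v$. Each edge $e=(u,v)$ has a nonnegative, nondecreasing reward function $f_e$, and its reward in state $s$ is $f_e(s)=f_e(s_u(e),s_v(e))$. The utility $w_v(s)$ is the total reward of the edges at $v$. The social welfare is $\sum_v w_v(s)$. We assume continuity so that a social optimum exists. Our algorithms access the reward functions only by evaluating them at rational points.

We delete all edges with $f_e(B_u,B_v)=0$. The \emph{spread} $R$ of the game is the ratio of the largest to the smallest value of $f_e(B_u,B_v)$ among the remaining edges.

A \emph{deviation} of a nonempty coalition $C\subseteq V$ from $s$ is a state $s'$ that agrees with $s$ outside $C$. It is \emph{$\alpha$-improving} if $w_v(s')>\alpha w_v(s)$ for all $v\in C$, and \emph{improving} if this holds with $\alpha=1$. A state is an \emph{$\alpha$-strong equilibrium} if no coalition has an $\alpha$-improving deviation. It is an \emph{$\alpha$-pairwise equilibrium} if no coalition of at most two players has one.

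Let $\Phi_C(s)$ be the total reward of the edges with at least one endpoint in $C$. We write $\Phi=\Phi_V$ and $w_C=\sum_{v\in C}w_v$. For every deviation $s'$ of $C$ from $s$,
\[
\Phi_C(s)\le w_C(s)\le 2\Phi_C(s)
\qquad\text{and}\qquad
\Phi(s')-\Phi(s)=\Phi_C(s')-\Phi_C(s).
\]
Hence we have the following criterion:
\begin{equation}\label{eq:criterion}
\text{if }\ \Phi_C(s')\le a\cdot w_C(s),\ \text{ then $s'$ is not $2a$-improving.}
\end{equation}
In particular, a social optimum is a 2-strong equilibrium. This argument is known; see~\cite{AH} for pairs and~\cite{RS} for all coalitions.

Throughout, $\Lambda=\Lambda(\Delta)$ is the least positive integer with $\Lambda^\Lambda\ge\Delta$. Thus $\Lambda\ge 2$ and
\[
\Lambda=\Theta(\log\Delta/\log\log\Delta).
\]

\subsection{Results and Contribution}

\begin{table}[htb]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l||c|c|c|}
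\hline
 & Exists & Polynomial time & \classNP-hard\\
\hline\hline
Networks, polynomial spread & 2 & $O(\sqrt\Lambda)$ & $\Omega(\sqrt\Lambda)$\\
\hline
\quad if also $O(\beta)$-pairwise, $1\le\beta\le\sqrt\Lambda$ & 2 & $O(\Lambda/\beta)$ & $\Omega(\Lambda/\beta)$\\
\hline
Networks, any spread & 2 & $O(\Lambda^2)$ & $\Omega(\sqrt\Lambda)$\\
\hline
Projects of size three & 3 & -- & $\Delta^{\Omega(1)}$\\
\hline
\end{tabular}
\caption{Factors $\alpha$ for $\alpha$-strong equilibria with arbitrary nondecreasing rewards. The first column is the known potential argument. The other entries are proved here.}
\end{center}
\end{table}

In Section~\ref{sec:general} we give the algorithm. For any integer $1\le\beta\le\sqrt\Lambda$, it computes a state that is simultaneously an $O(\Lambda/\beta)$-strong equilibrium, an $O(\beta)$-pairwise equilibrium, and an $O(\beta)$-approximation of the optimal welfare (Theorem~\ref{thm:alg}). The running time is polynomial in $n$ and $R$.

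In Section~\ref{sec:min} we show that the product of the two stability factors must be $\Omega(\Lambda)$, unless $\classP=\classNP$ (Theorem~\ref{thm:hard}). An $\alpha$-strong equilibrium is also $\alpha$-pairwise, so the threshold for strong equilibria is $\Theta(\sqrt\Lambda)$. In terms of the number of players it is $(\log n)^{1/2-o(1)}$, unless \classNP\ has quasi-polynomial algorithms. The hard instances are minimum effort games in which each reward function is either concave or convex. By contrast, minimum effort games have exact strong equilibria if all functions are concave, or if all are convex and budgets are uniform~\cite{AH}.

In Section~\ref{sec:conv} we allow any spread. From every starting state we construct polynomially many improving deviations that end in an $O(\Lambda^2)$-strong equilibrium (Theorem~\ref{thm:conv}). We do not know the exact threshold for exponentially large spread.

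In Section~\ref{sec:hyper} we turn to projects with more than two participants. The first open problem in~\cite{AH} is to carry results over from networks to this setting. For the computation of approximate strong equilibria this is not possible, unless $\classP=\classNP$. With three participants per project, the achievable factor is already at least a power of $\Delta$ (Theorem~\ref{thm:hyper}).

\subsection{Related Work}

The closest work is~\cite{AH}. Later papers added friendship, unequal sharing and group loyalty to the model, again for special classes of rewards~\cite{ABH,HSW}. Fixary, Castera and Laraki~\cite{FCL} prove existence in a broad model of weighted networks with budgets. They assume componentwise quasiconcave payoffs and consider deviations that change a single interaction.

Rahn and Sch\"afer~\cite{RS} study approximate coalitional equilibria in polymatrix coordination games. They prove existence for $\alpha\ge2$ and a price of anarchy of at most $2\alpha$ for $\alpha$-strong equilibria. Bachrach et al.~\cite{BSTV} bound the strong price of anarchy through coalitional smoothness. Anshelevich and Sekar~\cite{AS} compute 2-strong equilibria in coordination games where neighbors benefit from choosing the same strategy. Our lower bound shows that no constant factor can be achieved efficiently in contribution games.

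Several of our tools come from elsewhere. Welfare maximization in our games is a variant of demand matching~\cite{SV}. Our rounding uses sampling and alteration as in Bansal et al.~\cite{BKNS}, and our potential function is an instance of non-oblivious local search~\cite{KMSV}. The hard instances are inspired by the graphs without regular subgraphs of Pyber, R\"odl and Szemer\'edi~\cite{PRS}, and by the superposition of many scales in the hardness of unique coverage~\cite{DFHS,GL}. Their levels follow the multilayered construction of Dinur et al.~\cite{DGKR}. Lemma~\ref{lem:norm} is a version of the analysis of expanding games by Dinur and Steurer~\cite{DS}. The phases in Section~\ref{sec:conv} adapt to coalitions a method of Caragiannis et al.~\cite{CFGS} for approximate Nash equilibria in congestion games.

\section{General Reward Functions}\label{sec:general}

When convex and concave rewards occur together, stability against pairs no longer implies good welfare. This is one reason to consider larger coalitions.

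\begin{example}\label{ex:mix}\rm
Take a $d$-regular graph with budgets $d$ and rewards $\min(x,y,1)$. Attach to each player a private partner with budget $d$, using an edge with reward $2\max(0,\min(x,y)-d+1)$. Let everybody spend the whole budget on the private edges. A player who moves effort $x$ to another edge loses $2\min(x,1)$ and gains at most $\min(x,1)$. So this state is an exact pairwise equilibrium. However, the players of the regular graph can jointly raise their utilities from $2$ to $d$.
\end{example}

The main difficulty is to detect coalitions of this kind, whose members give up one large project for many small ones. The rest of this section proves the following theorem. We do not optimize constants.

\begin{theorem}\label{thm:alg}
Given a network contribution game and an integer $1\le\beta\le\sqrt\Lambda$, a deterministic algorithm computes in time polynomial in the input size and $R$ a state that
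\begin{itemize}
\item is an $O(\Lambda/\beta)$-strong equilibrium,
\item is an $O(\beta)$-pairwise equilibrium, and
\item has an $\Omega(1/\beta)$ fraction of the optimal welfare.
\end{itemize}
In particular, an $O(\sqrt\Lambda)$-strong equilibrium can be computed within this time.
\end{theorem}

Here and in Section~\ref{sec:conv} we measure each effort as a fraction of the player's budget. We scale the rewards so that $1\le f_e(1,1)\le R$ for every edge. For numbers $p_v$ we write $p(C)=\sum_{v\in C}p_v$, and similarly for other sums.

\subsection{Small Coalitions and Stars}

The \emph{grid} consists of the multiples of $1/(4\Delta)$ in $[0,1]$. Suppose that a player wants to maximize $\sum_e g_e(s_v(e))$, where the $g_e$ are nonnegative and nondecreasing. A best grid strategy can be found by dynamic programming, and it has at least half the value of any strategy. To see this, round all efforts of a strategy up to the grid. Their sum is at most $5/4$. First-fit packs them into two bins of size 1, since three used bins would contain more than $3/2$. One of the two bins has at least half the value.

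For a deviation $s'$ of $C$, call an edge \emph{light} if both endpoints belong to $C$ and each contributes at most $1/4$ to it in $s'$. The other edges with an endpoint in $C$ are \emph{heavy}.

\begin{lemma}\label{lem:star}
Let $s$ be a state, and let $p_v>0$ be prices for the players in a set $U$. In polynomial time we can either find a deviation $s'$ of some $C\subseteq U$ with $\Phi_C(s')>p(C)$, or certify the following. In every deviation $s'$ of every $C\subseteq U$, the heavy edges have total reward at most $5p(C)$, and $\Phi_C(s')\le6p(C)$ if $|C|\le2$.
\end{lemma}

\begin{proof}
For $v\in U$ and $e=(v,u)$, let
\[
g_{v,e}(x)=\max\{f_e(x,s_u(e)),\ f_e(x,1)-p_u\},
\]
where the second term is omitted if $u\notin U$. Compute a best grid strategy of $v$ for these functions. Suppose that its value exceeds $p_v$. Let $v$ play it, and let each neighbor for whom the second term is larger spend her full budget on the edge to $v$. These players form a coalition $C$ with $\Phi_C(s')\ge w_v(s')>p(C)$.

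Otherwise, every strategy of every $v\in U$ has value at most $2p_v$. Consider a deviation $s'$ of $C\subseteq U$. If $e$ has only one endpoint $v$ in $C$, then $f_e(s')\le g_{v,e}(s'_v(e))$. Every other heavy edge $e=(v,u)$ has an endpoint $u$ with $s'_u(e)>1/4$, and $f_e(s')\le g_{v,e}(s'_v(e))+p_u$. A player takes the role of $u$ at most three times. So the heavy edges have total reward at most $2p(C)+3p(C)$. If $C=\{u,v\}$, there is at most one light edge. Its reward is at most $f_e(1,1)\le g_{v,e}(1)+p_u\le p(C)$.
\end{proof}

Our searches will stop with a small additive error. The next lemma removes it. Fix a set $U$ and numbers $a\ge1$ and $0<\eta\le1/(8a)$. Call $s$ \emph{calm} if $\Phi_C(s')\le a w_C(s)+\eta$ for every deviation of every $C\subseteq U$ with $|C|\le2$. In a \emph{solo move}, a player of $U$ switches to a best grid strategy. The move is permitted if it gives her more than $2a$ times her current utility.

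\begin{lemma}\label{lem:solo}
\begin{enumerate}
\item[(i)] In a calm state, $w_u+w_v\ge1/(2a)$ for all adjacent $u,v\in U$.
\item[(ii)] A sequence of permitted solo moves, each made from a calm state, has length at most $n$.
\item[(iii)] If no solo move is permitted, then no independent set $C\subseteq U$ has a $4a$-improving deviation.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $u$ and $v$ spend everything on their joint edge. This gives $1\le a(w_u+w_v)+\eta$.

For (ii), a mover with utility $w$ satisfies $2aw<aw+\eta$. So her utility is below $\eta$ before the move and below $2\eta$ after it. She can move again only after a neighbor has moved. Just before the first such neighbor moves, their utilities sum to less than $3\eta$. This contradicts (i), so nobody moves twice.

For (iii), each member of an independent set could obtain her new utility by deviating alone. A grid strategy gives her at least half of it.
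\end{proof}

\subsection{Large Coalitions}

An \emph{offer} $o$ consists of an edge $e(o)=(u,v)$ and grid efforts $x_{o,u},x_{o,v}\le1/4$. Its reward is $r_o=f_{e(o)}(x_{o,u},x_{o,v})$. A \emph{plan} $P$ is a set of offers on distinct edges, and $V(P)$ is the set of their endpoints. The \emph{load} of $v$ is the sum of $x_{o,v}$ over the offers of $P$ at $v$. Rounding up the efforts on the light edges of a deviation gives a plan with loads at most 2, and it does not decrease any reward.

In the next lemma a player costs the same however small her load is. This models the loss of a project that needs her whole budget.

\begin{lemma}\label{lem:plan}
Suppose we are given a set of offers with rational profits $\rho_o$, and costs $c_v\ge0$. Let $P^*$ range over all plans of these offers with loads at most $2$. In polynomial time we can
\begin{enumerate}
\item[(a)] either find a plan $P$ with loads at most $1/2$ and $\rho(P)>c(V(P))$, or certify that $\rho(P^*)\le512\Lambda\, c(V(P^*))$ for all $P^*$;
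\item[(b)] find a plan $P$ with loads at most $1/2$ and $\rho(P)\ge\rho(P^*)/128$ for all $P^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Discard the offers with $\rho_o\le0$, and solve the linear program
\[
\begin{array}{lll}
\text{Max} & \displaystyle\sum_o\rho_oz_o-256\Lambda\sum_vc_vy_v\\[3mm]
\text{s.t.} & \displaystyle\sum_{o:\,e(o)=e}z_o\le y_v & \text{for all } e\in E,\ v\in e\\[4mm]
& \displaystyle\sum_{o:\,v\in e(o)}x_{o,v}z_o\le y_v & \text{for all } v\in V\\[4mm]
& z\ge0,\quad 0\le y\le1.
\end{array}
\]
A plan $P^*$ gives a feasible solution with $z=1/2$ on $P^*$, $y=1$ on $V(P^*)$, and zeros elsewhere. So if the optimum is zero, we have the certificate in (a). Otherwise fix a solution of positive value, and drop the players with $y_v=0$. Orient each edge from a \emph{tail} $u$ to a \emph{head} $v$ with $y_u\le y_v$. For its offers, put $t_o=z_o/y_u$.

\emph{Rounding one scenario.} A \emph{scenario} is a set of edges together with a number $\xi_u\in[0,1]$ for each of their tails. Write $\xi_o$ for the number of the tail of $e(o)$. We require that each head $v$ satisfies
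\begin{equation}\label{eq:head}
\sum_o x_{o,v}\,\xi_o t_o\le1,
\end{equation}
where the sum is over the offers on scenario edges with head $v$.

Activate each tail $u$ with probability $\xi_u$. Let each scenario edge draw at most one offer, choosing $o$ with probability $t_o/32$. All these choices are independent. An offer is \emph{proposed} if it is drawn and its tail is active. Let $X_o$ indicate this event. Let $N_o$ be the total effort that proposed offers on other edges require from the two endpoints of $e(o)$. The plan $P$ consists of the proposed offers with $N_o\le1/4$. Its loads are at most $1/2$, and $\rho(P)-c(V(P))$ is at least
\[
Z=\sum_o\rho_oX_o(1-4N_o)-c(\text{heads})-c(\text{active tails}).
\]

Condition on $X_o=1$, and consider an endpoint $v$ of $e(o)$. By the budget constraint of the program, the other edges with tail $v$ require expected effort at most $1/32$ from $v$. The other edges with head $v$ do not share their tail with $e(o)$, since $G$ is simple. So the conditioning does not affect them, and by~\eqref{eq:head} they also require at most $1/32$. Hence $\Ex[N_o\mid X_o=1]\le1/8$, and
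\begin{equation}\label{eq:Z}
\Ex Z\ \ge\ \frac1{64}\sum_o\rho_o\xi_ot_o-c(\text{heads})-\sum_{\text{tails }u}\xi_uc_u.
\end{equation}
Each term of $Z$ depends on at most four independent choices. The method of conditional expectations therefore finds an outcome with $Z\ge\Ex Z$ in polynomial time.

\emph{Choosing a scenario.} Call an edge with tail $u$ and head $v$ \emph{near} if $y_v\le\Delta y_u$, and \emph{far} otherwise. We partition the edges into at most $2n$ nonempty weighted scenarios.
\begin{itemize}
\item For each $\theta\in\{1,\Lambda^{-1},\Lambda^{-2},\dots\}$, take the near edges whose head satisfies $\theta/\Lambda<y_v\le\theta$. Put $\xi_u=y_u/\theta$, and give the scenario weight $\theta$. The sum in~\eqref{eq:head} is at most $y_v/\theta\le1$.
\item For each player $u$, take the far edges with tail $u$. Put $\xi_u=1$, and give the scenario weight $y_u$. Each head has only one edge, so~\eqref{eq:head} holds.
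\end{itemize}
Add up~\eqref{eq:Z} with these weights. The profit terms sum to $\frac1{64}\sum_o\rho_oz_o$. It remains to bound the coefficient of each cost $c_v$.

As a head of near edges, $v$ occurs in one scenario, of weight at most $\Lambda y_v$. As a tail of near edges, she contributes $y_v$ per scenario. Such a scenario has $y_v\le\theta<\Lambda\Delta y_v\le\Lambda^{\Lambda+1}y_v$, so there are at most $\Lambda+1$ of them. As a tail of far edges she contributes $y_v$. As a head of far edges she occurs in at most $\Delta$ scenarios, each of weight below $y_v/\Delta$. The total is at most $(2\Lambda+3)y_v\le4\Lambda y_v$.

The weighted sum is thus at least $1/64$ times the value of the program. So some scenario has $\Ex Z>0$, which proves (a).

For (b), set $c=0$ and fix $y=1$. The optimum is at least $\rho(P^*)/2$. All edges form one scenario with $\xi=1$, and~\eqref{eq:Z} gives the result.
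\end{proof}

\subsection{Computing an Approximate Equilibrium}

Lemma~\ref{lem:plan} loses a factor of order $\Lambda$. If a coalition could gain a factor $\Lambda/\beta$, we may only be able to find a plan that \emph{loses} a factor $\beta$. The algorithm carries out such plans anyway, and counts their rewards with an additional weight $\beta$ in its potential. This creates a new problem, because a small later request could destroy a large amount of potential. We solve it by letting the additional weight fade in proportion to the effort that later plans require.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The algorithm maintains a state $s$ and a set of \emph{contracts}. A contract is an offer $o$ with a \emph{strength} $\lambda_o\in(0,1]$. Each edge has at most one contract, and in $s$ both endpoints contribute at least the efforts that it specifies. Hence $r_o\le f_{e(o)}(s)$. We also maintain
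\begin{equation}\label{eq:inv}
\sum_{\text{contracts $o$ at $v$}}(1+\lambda_o)\,x_{o,v}\le1\qquad\text{for all } v.
\end{equation}
The potential is
\[
\Psi=\Phi(s)+\beta\sum_{\text{contracts }o}\lambda_or_o\ \le\ 2\beta\,\Phi(s).
\]
Initially there are no contracts, and the state $s^0$ carries out the plan of Lemma~\ref{lem:plan}(b) for the profits $\rho_o=r_o$.

Let $\e=1/(1000\beta n)$. In the current state $s$, define for each player $v$ and each offer $o$ on an edge $e=(u,v)$
\[
p_v=2\beta w_v(s)+\e,\qquad
c_v=\frac{w_v(s)+\e}{\beta},\qquad
\rho_o=r_o-f_e(s)-4x_{o,u}w_u(s)-4x_{o,v}w_v(s).
\]
We repeatedly make the first available move in the following list, and stop when there is none.

\emph{1.\ Star move.} Suppose that Lemma~\ref{lem:star}, with $U=V$, finds a deviation of a coalition $C$. Carry it out, and cancel all contracts with an endpoint in $C$. The potential grows by more than $p(C)-(1+\beta)w_C(s)\ge\e$.

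\emph{2.\ Contract move.} Suppose that Lemma~\ref{lem:plan}(a) finds a plan $P$, with loads $\delta_v\le1/2$. Its offers become contracts of strength 1 and replace any old contracts on their edges. Every other contract, say on $(u,v)$, loses strength $4(\delta_u+\delta_v)$. It is cancelled if its strength is no longer positive. Each player in $V(P)$ then contributes exactly what her contracts specify.

For $\lambda\le1$ we have $1+\lambda-4\delta_v\le(1-2\delta_v)(1+\lambda)$. So the surviving old contracts contribute at most $1-2\delta_v$ to~\eqref{eq:inv}, and the new ones contribute $2\delta_v$. Thus~\eqref{eq:inv} is preserved and the new state is feasible. The sum $\sum_o\lambda_or_o$ grows by at least
\[
r(P)-\sum_{o\in P}f_{e(o)}(s)-4\sum_v\delta_vw_v(s)=\rho(P),
\]
while $\Phi$ falls by at most $w_{V(P)}(s)$. Since $\rho(P)>c(V(P))$, the potential grows by more than $\e$.

\emph{3.\ Solo move.} Use $U=V$, $a=12\beta$ and $\eta=12\e\le1/(8a)$. Since there is no star move, the state is calm by Lemma~\ref{lem:star}. If a solo move is permitted, make it and cancel the contracts of the mover. The potential does not fall, because $2a\ge1+\beta$.

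There are at most $2\beta mR/\e$ moves of the first two kinds. By Lemma~\ref{lem:solo}(ii), at most $n$ solo moves occur in a row. All efforts and strengths stay on the grid. This proves the bound on the running time.

Now let $s$ be the final state, and let $s'$ be a deviation of $C$. If $C$ is independent, then $s'$ is not $48\beta$-improving by Lemma~\ref{lem:solo}(iii). Otherwise Lemma~\ref{lem:solo}(i) gives $w_C(s)\ge1/(24\beta)\ge n\e$, and so
\[
p(C)\le3\beta w_C(s)\qquad\text{and}\qquad c(C)\le2w_C(s)/\beta.
\]
If $|C|=2$, Lemma~\ref{lem:star} gives $\Phi_C(s')\le18\beta w_C(s)$. By~\eqref{eq:criterion}, the state is a $48\beta$-pairwise equilibrium.

For general $C$, the heavy edges have total reward at most $15\beta w_C(s)$. Round the light edges up to a plan $P^*$ with loads at most 2. Since there is no contract move,
\[
r(P^*)\le\rho(P^*)+w_C(s)+8w_C(s)\le\left(\frac{1024\Lambda}{\beta}+9\right)w_C(s).
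\]
As $\beta\le\Lambda/\beta$, we obtain $\Phi_C(s')\le1048(\Lambda/\beta)\,w_C(s)$. By~\eqref{eq:criterion}, the state is an $O(\Lambda/\beta)$-strong equilibrium.

Finally, regard a social optimum $s^*$ as a deviation of $V$. Its heavy edges have reward at most $15\beta w_V(s)=30\beta\Phi(s)$. Its light edges have reward at most $128\Phi(s^0)$. The potential never falls, so $\Phi(s^0)\le2\beta\Phi(s)$. Hence $\Phi(s^*)\le286\beta\Phi(s)$.
\end{proof}

\section{Minimum Effort Games}\label{sec:min}

In a minimum effort game all rewards have the form $f_e(x,y)=h_e(\min(x,y))$. We now show that the stability guarantees of Theorem~\ref{thm:alg} are optimal already for these games. Efforts are measured in absolute terms in this section. We call a search problem \classNP-hard if a polynomial-time algorithm for it implies $\classP=\classNP$.

\begin{theorem}\label{thm:hard}
There is a constant $c>0$ such that the following holds for minimum effort games in which each $h_e$ is concave or convex.
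\begin{enumerate}
\item[(a)] Fix integers $\alpha,\beta\ge2$ and $\Delta$ with $\alpha\beta\le c\Lambda(\Delta)$. It is \classNP-hard to compute a state that is both an $\alpha$-strong and a $\beta$-pairwise equilibrium, in games with degree and spread at most $\Delta$.
\item[(b)] Fix $\e>0$. Unless \classNP\ has quasi-polynomial algorithms, no polynomial-time algorithm computes a $(\log n)^{1/2-\e}$-strong equilibrium, even in games with polynomial spread.
\end{enumerate}
\end{theorem}

We will hide a coalition like the one in Example~\ref{ex:mix}. Its members are \emph{workers} and \emph{hubs}, and the hubs lie on $L$ levels. In the hidden coalition each worker earns one unit on every level. If there is no hidden coalition, then any set of workers finds almost all levels useless: their hubs are either overloaded or attract too few workers to take part.

\subsection{Constraint Graphs}

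A \emph{constraint graph} $H=(X,Q)$ is a multigraph in which each edge has a nonempty set of allowed pairs of labels for its endpoints. We use the PCP theorem in the following form, which results from the preprocessing lemma of Dinur~\cite{Dinur}.\footnote{That lemma produces loops at all vertices. To remove them, take two copies of the graph, and replace the loops at a vertex by edges between its two copies, preserving degrees. Each new edge imposes the constraint of the loop on both labels. The spectral gap and the fraction of violated edges change by at most constant factors.} There are a fixed label set, an integer $d\ge2$ and a constant $\delta>0$ with the following property. For loopless $d$-regular constraint graphs whose random walk has second eigenvalue at most $1-2\delta$, it is \classNP-hard to distinguish two cases:
\begin{itemize}
\item \emph{Yes-case:} some labeling satisfies all edges.
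\item \emph{No-case:} every labeling violates at least a $2\delta$ fraction of the edges.
\end{itemize}

Fix an integer $t\ge1$, and put $\ell=2^t$ and $D=d^t$. A \emph{labeled constraint} $(q,a)$ is a tuple $q\in Q^t$ together with an allowed pair for each coordinate. A \emph{labeled variable} $(x,b)$ is a tuple $x\in X^t$ together with a label for each coordinate. We say that $q$ and $x$ are \emph{incident} if they are incident in every coordinate. We write $(q,a)\to(x,b)$ if, in addition, $a$ gives $x$ the labels $b$. Each $(q,a)$ points to exactly $\ell$ labeled variables, and each $x$ is incident to exactly $D$ tuples $q$.

The next lemma follows the approach of Dinur and Steurer~\cite{DS}. We include a proof of the form that we need.

\begin{lemma}\label{lem:norm}
There is a constant $\kappa<1$ such that in the no-case every nonnegative function $g$ satisfies
\[
\sum_{(x,b)}\Big(\sum_{(q,a)\to(x,b)}g(q,a)\Big)^2\le\kappa^t\,\ell D\sum_q\Big(\sum_ag(q,a)\Big)^2.
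\]
\end{lemma}

\begin{proof}
First let $t=1$, and put $F(q)=\sum_ag(q,a)$. For fixed $F$ the left side is convex in $g$. So we may assume that each edge $q$ has one chosen pair, which carries all of $F(q)$. Pick a uniform vertex $x$ and two independent uniform edges $q,q'$ at $x$. Let $A$ be the event that their chosen pairs give $x$ the same label. After scaling so that $\Ex F^2=1$, we must show that $\Ex[F(q)F(q')\mathbf 1_A]\le\kappa$.

Label each vertex according to a random incident edge. The expected fraction of violated edges is at most $2\Pr[\bar A]$, and hence $\Pr[\bar A]\ge\delta$. The walk from $q$ to $q'$ has the same nonzero eigenvalues as the lazy walk on $H$. Therefore
\[
\Ex[F(q)F(q')]\le1-\delta\Var F.
\]
If $\Var F\ge\delta/32$, this is at most $1-\delta^2/32$. Otherwise the mean $\mu$ of $F$ satisfies $\mu^2\ge1/2$, and Chebyshev's inequality gives $\Pr[F<\mu/2]\le\delta/4$. Then, with probability at least $\delta/2$, the event $A$ fails and $F(q)F(q')\ge1/8$. So $\Ex[F(q)F(q')\mathbf 1_A]\le1-\delta/16$. In both cases $\kappa=1-\delta^2/32$ suffices.

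For general $t$ we proceed one coordinate at a time. Fix labeled vertices in the first $j$ coordinates and edges in the remaining ones. Sum $g$ over all labeled constraints that point to these labeled vertices and use these edges. Let $S_j$ be the sum of the squares of all such sums. Apply the case $t=1$ to coordinate $j$, for each choice of the other coordinates. This gives $S_j\le2d\kappa S_{j-1}$. The lemma is the resulting inequality $S_t\le(2d\kappa)^tS_0$.
\end{proof}

\subsection{Workers and Hubs}

Let $L\ge2$, and choose $t=O(\log L)$ with $\kappa^t\le L^{-5}$. A \emph{worker} is a sequence
\[
\big((q_1,a_1),\dots,(q_L,a_L)\big)
\]
of labeled constraints. For $1\le i\le L$, a \emph{hub of level $i$} is a sequence
\[
\big((x_1,b_1),\dots,(x_i,b_i),\ q_{i+1},\dots,q_L\big)
\]
of $i$ labeled variables and $L-i$ tuples from $Q^t$. A worker is adjacent to this hub if $(q_j,a_j)\to(x_j,b_j)$ for all $j\le i$, and the two have the same $q_j$ for all $j>i$. Each worker has exactly $\ell^i$ neighbors on level $i$.

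\begin{lemma}\label{lem:levels}
In the no-case, let $S$ be any nonempty set of workers, and let $N(z)$ be the number of neighbors of hub $z$ in $S$. Then
\[
\sum_{i=1}^L\ \ell^{-i}\sum_{\substack{z\text{ of level }i\\ N(z)\ge D^i/L}}\min\{N(z),D^i\}\ \le\ 4|S|.
\]
\end{lemma}

\begin{proof}
Choose a uniform worker in $S$. For each $j$, independently choose a uniform $(x_j,b_j)$ to which her $(q_j,a_j)$ points. This defines hubs $z_1,\dots,z_L$, where $z_i$ is uniform among her neighbors on level $i$. Put $\sigma_i=N(z_i)/D^i$, which is positive. The left side of the lemma equals $|S|\cdot\Ex Y$, where
\[
Y=\sum_{i:\ \sigma_i\ge1/L}\min\{1,1/\sigma_i\}.
\]

We claim that
\begin{equation}\label{eq:drop}
\Ex\sqrt{\sigma_i/\sigma_{i-1}}\le\kappa^{t/2}\qquad\text{for } 2\le i\le L.
\end{equation}
Condition on $(x_j,b_j)$ for $j<i$ and on $q_j$ for $j>i$. The worker is then uniform among the members of $S$ that are compatible with these values. Let $\nu(q,a)$ count those whose $i$th entry is $(q,a)$. Put
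\[
\nu(q)=\sum_a\nu(q,a),\qquad \bar\nu=\sum_q\nu(q),\qquad W(x,b)=\sum_{(q,a)\to(x,b)}\nu(q,a).
\]
Then $N(z_{i-1})=\nu(q_i)$ and $N(z_i)=W(x_i,b_i)$. Let $g(q,a)=\nu(q,a)/\sqrt{\nu(q)}$, or $0$ if $\nu(q)=0$. The conditional expectation in~\eqref{eq:drop} equals
\[
\frac1{\ell\bar\nu\sqrt D}\sum_{(x,b)}\sqrt{W(x,b)}\sum_{(q,a)\to(x,b)}g(q,a).
\]
We have $\sum_{(x,b)}W(x,b)=\ell\bar\nu$ and $\sum_q(\sum_ag(q,a))^2=\bar\nu$. By Cauchy--Schwarz and Lemma~\ref{lem:norm}, the expression is at most
\[
\frac{\sqrt{\ell\bar\nu}\cdot\sqrt{\kappa^t\ell D\bar\nu}}{\ell\bar\nu\sqrt D}=\kappa^{t/2}.
\]
This proves~\eqref{eq:drop}.

By Markov's inequality, $\sigma_i>\sigma_{i-1}/L$ has probability at most $\sqrt L\,\kappa^{t/2}\le L^{-2}$. So with probability at least $1-1/L$, the numbers $\sigma_i$ fall by a factor of at least $L$ at every step. In this event the last term of $Y$ is at most 1, and the earlier terms are at most $1,1/L,1/L^2,\dots$. Hence $Y\le3$. Since always $Y\le L$, we obtain $\Ex Y\le4$.
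\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $L=20\alpha\beta$. The workers and hubs are players. The budget of a worker is $\sum_{i=1}^L\ell^i$, and the budget of a hub of level $i$ is $D^i$. An edge between a worker and such a hub has the concave reward
\[
h_e(y)=\ell^{-i}\min\{y,1\}.
\]
Put $M_v=L$ for a worker and $M_v=(D/\ell)^i$ for a hub of level $i$. Note that $M_v\ge1$.

Let $\Delta_0$ be the maximum degree so far, and let $\eta=1/(4\alpha\beta\Delta_0)$. Give each worker and each hub $v$ a private partner with the same budget $B_v$. Their edge has the convex reward
\begin{equation}\label{eq:private}
h_e(y)=\frac{M_v}{2\alpha}\,\max\left\{0,\ 1-\frac{B_v-y}{\eta}\right\}.
\end{equation}
In a given state, call a worker or hub \emph{closed} if her private edge has positive reward, and \emph{open} otherwise. A closed player spends less than $\eta$ on all her other edges together.

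Let $s$ be both an $\alpha$-strong and a $\beta$-pairwise equilibrium. Such a state exists because $\alpha,\beta\ge2$. We show that $s$ has an open player exactly in the yes-case.

\emph{Yes-case.} Fix a satisfying labeling. Let $C$ consist of the workers and hubs whose labels all agree with it. Every hub adjacent to a worker of $C$ is in $C$. Every hub of level $i$ in $C$ has exactly $D^i$ neighbors in $C$. So the members can put effort 1 on every edge inside $C$, which gives each $v\in C$ utility $M_v$. If nobody is open, then $w_v(s)\le M_v/(2\alpha)+\eta<M_v/\alpha$ for all $v\in C$. The deviation would be $\alpha$-improving. Hence some player is open.

\emph{No-case.} Suppose that $v$ is open. Her private partner has utility zero, and together they can each secure $M_v/(2\alpha)$. Therefore $w_v(s)\ge M_v/(2\alpha\beta)$. Her edges to closed players yield at most $\Delta_0\eta\le M_v/(4\alpha\beta)$. So her edges to open players yield at least
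\[
\frac{M_v}{4\alpha\beta}=\frac{5M_v}{L}.
\]
This holds for every open player. In particular, the set $S$ of open workers is nonempty, and the edges between open players have total reward at least $5|S|$.

An open hub $z$ of level $i$ receives at most $\ell^{-i}\min\{N(z),D^i\}$ from open workers. It follows that $N(z)\ge5D^i/L$. By Lemma~\ref{lem:levels}, the edges between open players have total reward at most $4|S|$. This is a contradiction, so nobody is open.

It remains to check the parameters. The degree and the spread are at most $2^{O(tL)}$, and hence at most $L^{c_1L}$ for a constant $c_1\ge1$. If $c$ is small enough, then $\alpha\beta\le c\Lambda$ implies $c_1L\le\Lambda-1$. In this case $L^{c_1L}\le(\Lambda-1)^{\Lambda-1}<\Delta$. The game can be constructed in time $|H|^{O(tL)}$, which is polynomial for fixed $\alpha$ and $\beta$. This proves (a).

For (b), take $\alpha=\beta=\lceil(\log|H|)^b\rceil$ for a constant $b$. The construction takes quasi-polynomial time, and $\log n=O(\alpha^{2+1/b}\log\alpha)$. For large $b$ and $|H|$ this gives $\alpha\ge(\log n)^{1/2-\e}$. Since $n\ge2^{tL}$, the spread is polynomial in $n$.
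\end{proof}

\section{Convergence}\label{sec:conv}

The algorithm of Theorem~\ref{thm:alg} makes moves that hurt the movers, and its running time depends on the spread. Both features can be avoided at the price of a larger factor.

\begin{theorem}\label{thm:conv}
From every state of a network contribution game there is a sequence of improving coalitional deviations, of length polynomial in $n$ and $\log R$, that ends in an $O(\Lambda^2)$-strong equilibrium. The sequence can be computed in polynomial time.
\end{theorem}

We return to the normalization of Section~\ref{sec:general}, and put $K=520\Lambda$.

\begin{lemma}\label{lem:oracle}
Let $s$ be a state, and let $p_v>w_v(s)$ be prices for the players in a set $U$. In polynomial time we can either find an improving deviation $s'$ of some $C\subseteq U$ with $\Phi_C(s')>p(C)$, or certify that $\Phi_C(s')\le Kp(C)$ for every deviation of every $C\subseteq U$.
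\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:star}. Also apply Lemma~\ref{lem:plan}(a) to the offers inside $U$, with $\rho=r$ and $c=p$. If both return certificates, then every deviation satisfies $\Phi_C(s')\le(5+512\Lambda)p(C)\le Kp(C)$.

Otherwise we have a deviation with $\Phi_C(s')>p(C)$. While some member $v$ has $w_v(s')\le p_v$, remove her from $C$ and restore her old strategy. This lowers $\Phi_C(s')$ by at most $p_v$, so the strict inequality is preserved. In particular, $C$ never becomes empty. In the end every member has $w_v(s')>p_v>w_v(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Let $M=2Kn^2(n+4)$ and $\tau_j=nR/M^j$. Let $J$ be the least index with $\tau_J\le1/(40K^3n)$. We run phases $j=1,\dots,J$. Only the players in a set $U_j$ may move in phase $j$, where $U_1=V$. Their prices depend on their current utilities:
\[
p_v=\begin{cases}w_v+\tau_j&\text{if }w_v\le\tau_{j-1},\\ 5Kw_v&\text{otherwise.}\end{cases}
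\]
We carry out the deviations found by Lemma~\ref{lem:oracle} until it returns a certificate. Let $s^j$ be the state at the end of the phase, and let
\[
U_{j+1}=\{v\in U_j: w_v(s^j)\le\tau_{j-1}\}.
\]
In phase $J$ we also use solo moves, with $U=U_J$, $a=5K^2$ and $\eta=Kn\tau_J$. Whenever the lemma returns a certificate, the state is calm. We then make a permitted solo move and continue, or end the phase if there is none.

At the end of each phase $j$, every deviation $s'$ of $C\subseteq U_j$ from $s^j$ satisfies
\begin{align}
\Phi_C(s')&\le5K^2w_C(s^j)+Kn\tau_j,\label{eq:loose}\\
\Phi_C(s')&\le Kw_C(s^j)+Kn\tau_j\qquad\text{if } C\subseteq U_{j+1}.\label{eq:tight}
\end{align}
The second bound limits the effect of all later phases.

\begin{claim}\label{cl:later}
Let $1\le j<J$, let $s$ be any state reached after $s^j$, and let $A$ be the set of players that moved in between. Then $\Phi_A(s^j)\le\Phi_A(s)\le\zeta_j$, where $\zeta_j=2Kn^2\tau_j$.
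\end{claim}

\begin{proof}
Every move increases $\Phi$, which gives the first inequality. After phase $j$, a mover whose current utility exceeds $\tau_j$ has price $5Kw_v$. So each move increases $\Phi$ by at least $4K$ times the total utility of such movers. This also holds for solo moves.

Consider an edge that has an endpoint in $A$ and reward above $\tau_j$ in $s^j$. It keeps this reward until one of its endpoints first moves. At that time the reward is part of the mover's utility, which therefore exceeds $\tau_j$. The total increase of $\Phi$ is at most $\Phi_A(s)$. Hence
\[
\Phi_A(s^j)\le\frac{\Phi_A(s)}{4K}+m\tau_j.
\]
Since $A\subseteq U_{j+1}$, inequality~\eqref{eq:tight} gives
\[
\Phi_A(s)\le2K\Phi_A(s^j)+Kn\tau_j\le\tfrac12\Phi_A(s)+K(2m+n)\tau_j.
\]
The claim follows from $2m+n\le n^2$.
\end{proof}

Each move from Lemma~\ref{lem:oracle} in phase $j$ increases $\Phi$ by at least $\tau_j$. The total increase is at most $mR\le n\tau_0$ in the first phase, and at most $\zeta_{j-1}$ in a later phase $j$. So each phase has at most $2Kn^2M$ such moves. By Lemma~\ref{lem:solo}(ii), at most $n$ solo moves occur in a row. Since $J=O(\log(nR))$, the sequence has polynomial length.

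Let $s=s^J$, and let $s'$ be a deviation of $C$ from $s$. Let $j\le J$ be the largest index with $C\subseteq U_j$.

Suppose first that $j<J$, and let $A$ be as in Claim~\ref{cl:later}. Each utility changes by at most $\zeta_j$ between $s^j$ and $s$, and $w_A(s^j)\le2\zeta_j$. The state $s'$ is a deviation of $C\cup A$ from $s^j$. So~\eqref{eq:loose} yields
\[
\Phi_C(s')\le5K^2\big(w_C(s)+(n+3)\zeta_j\big).
\]
Some member $v$ of $C$ is not in $U_{j+1}$, and she has $w_v(s^j)>\tau_{j-1}=(n+4)\zeta_j$. Thus $w_C(s)\ge(n+3)\zeta_j$, and $\Phi_C(s')\le10K^2w_C(s)$.

Now suppose that $j=J$. If $C$ contains an edge, then Lemma~\ref{lem:solo}(i) gives $w_C(s)\ge\eta$, and~\eqref{eq:loose} again yields $\Phi_C(s')\le10K^2w_C(s)$. If $C$ is independent, then Lemma~\ref{lem:solo}(iii) applies. In all cases $s'$ is not $20K^2$-improving.
\end{proof}

\section{General Contribution Games}\label{sec:hyper}

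In a general contribution game~\cite{AH}, a project is a set of players. Its reward depends on all their efforts and is paid to each of them. The degree of a player is the number of her projects. If projects have at most $k$ members, then $w_C\le k\Phi_C$, so a maximizer of $\Phi$ is a $k$-strong equilibrium. Thus the existence guarantee changes little from $k=2$ to $k=3$. The computational threshold changes much more.

\begin{theorem}\label{thm:hyper}
Consider general minimum effort games with projects of size at most three. There is a constant $c>0$ such that, for every sufficiently large $\Delta$, it is \classNP-hard to compute a $\Delta^c$-strong equilibrium in such games with degree and spread at most $\Delta$. Moreover, unless \classNP\ has quasi-polynomial algorithms, no polynomial-time algorithm achieves the factor $2^{(\log n)^{1-\e}}$ for any $\e>0$.
\end{theorem}

\begin{proof}
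Let $\alpha\ge2$ be an integer, put $\theta=1/(4\alpha^2)$, and choose $t=O(\log\alpha)$ with $\kappa^t<\theta^3$. Each labeled constraint is a player with $B_v=M_v=\ell$. Each labeled variable is a player with $B_v=M_v=D$. For each incident pair $(q,x)$ there is a \emph{link player} with budget 1. Whenever $(q,a)\to(x,b)$, these two players and the link player $(q,x)$ form a project. Its reward is the minimum of the three efforts.

Let $\Delta_0$ be the maximum degree so far. Give each labeled player a private partner with reward~\eqref{eq:private}, where $\eta=\theta/\Delta_0$. Define open and closed for labeled players as before, and let $s$ be an $\alpha$-strong equilibrium.

In the yes-case, take all link players and the labeled players that agree with a satisfying labeling. They can put effort 1 on every project among them. This gives $M_v$ to each labeled member and 1 to each link player. If nobody is open in $s$, then labeled players have utility below $M_v/\alpha$, and link players have utility at most $\Delta_0\eta<1/\alpha$. Hence some player is open.

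In the no-case, suppose that some player is open. As in Theorem~\ref{thm:hard}, each open player $v$ receives at least $\theta M_v$ from projects whose two labeled members are open. Let $S$ be the nonempty set of open labeled constraints. Let $N(x,b)$ be the number of its members that point to $(x,b)$. Each three-player project has reward at most 1. So every open $(x,b)$ has $N(x,b)\ge\theta D$, and every member of $S$ points to at least $\theta\ell$ open labeled variables. Hence
\[
\sum_{(x,b)}N(x,b)^2\ge\theta^2\ell D|S|.
\]
For a fixed $q$, the three-player projects of all players $(q,a)$ share $\ell$ link players, so their total reward is at most $\ell$. Thus at most $1/\theta$ of these players are open. Lemma~\ref{lem:norm}, applied to the indicator of $S$, bounds the same sum by $\kappa^t\ell D|S|/\theta$. This contradicts $\kappa^t<\theta^3$.

The degree and the spread are $\alpha^{O(1)}$, and the game has size $|H|^{O(\log\alpha)}$. The first statement follows with $\alpha=\lceil\Delta^c\rceil$ for small $c$. The second follows with $\alpha=2^{\lceil(\log|H|)^b\rceil}$ for a large constant $b$.
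\end{proof}

\section{Conclusions and Open Problems}

Network contribution games with arbitrary monotone rewards always have 2-strong equilibria. For polynomial spread, and unless $\classP=\classNP$, the best factor that can be computed efficiently is of order $\sqrt{\log\Delta/\log\log\Delta}$. The obstacle is the choice between one demanding project and many small ones, and it appears already in minimum effort games.

The main remaining question concerns exponentially large spread, where our bounds are $\Omega(\sqrt\Lambda)$ and $O(\Lambda^2)$. A second question is whether players can reach comparable guarantees without central coordination, since the deviations in Theorem~\ref{thm:conv} are chosen by an algorithm. Finally, for projects of size three, the correct exponent of $\Delta$ is open.

\end{document}
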